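\documentclass[reqno,12pt,a4paper]{amsart}
\usepackage{amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cH}{\mathcal H}
\newcommand{\ve}{\varepsilon}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\supp}{supp}

\title[Trace formulas under an entropy condition]{Trace formulas for complex potentials on the half-line under an optimal entropy condition}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Complex potentials, trace formulas, Lieb--Thirring inequalities}

\begin{document}

\begin{abstract}
We study Schr\"odinger operators with complex integrable potentials on the half-line. We prove the canonical factorization of the Jost function and the trace formulas under an $\ell\log\ell$ condition on the imaginary part of the potential, with no further condition on the real part. If the imaginary part has one sign, this condition is also necessary for the factorization. We bound the sum of the imaginary parts of the square roots of the eigenvalues, together with the singular measure, by an entropy of the imaginary part of the potential. The constant in front of the entropy is sharp. For real potentials the bound becomes the Hundertmark--Lieb--Thomas inequality.
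\end{abstract}

\maketitle

\section{Introduction and main results}

\subsection{Introduction}
Let $H_qf=-f''+qf$, $f(0)=0$, act in $L^2(\R_+)$, where
\[
q=u+iv,\qquad u=\Re q,\quad v=\Im q,\qquad \|q\|:=\int_0^\infty|q(x)|dx<\infty .
\]
We write the eigenvalues of $H_q$ outside $[0,\infty)$ as $k_j^2$, with $k_j\in\C_+=\{\Im k>0\}$, and repeat them according to algebraic multiplicity. We put $u_\pm=\max\{\pm u,0\}$ and $B_0=B_0(q)=2\sum_j\Im k_j$. The following results are closest to ours.

$\bullet$ Trace formulas for real potentials on the half-line go back to Buslaev and Faddeev \cite{BF60}. On the line, Hryniv and Mykytyuk \cite{HM20} proved the first trace formula for all real integrable potentials. For real $q$ one has
\begin{equation}\label{HLT}
B_0(q)\le\|q_-\|.
\end{equation}
This is the sharp inequality of Hundertmark, Lieb and Thomas \cite{HLT98}, first obtained with a larger constant by Weidl \cite{W96}. It is proved on the line and passes to the half-line by the min-max principle.

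$\bullet$ For complex $q$ with $(1+x)q\in L^1$, Korotyaev \cite{K18} factorized the Jost function and derived trace formulas which contain a singular measure $\nu\ge0$. He also proved
\begin{equation}\label{Kor}
B_0+\frac{\nu(\R)}\pi+\mathcal I\le\frac2\pi\Big(\|xq\|+\|q\|\big(C_0+\log^+\|q\|\big)\Big),
\end{equation}
where $C_0=e^2+\frac{e^4+1}4$ and $\mathcal I$ is an explicit integral with $|\mathcal I|\le\|q\|$. The line is treated in \cite{K19}.

$\bullet$ Safronov \cite{S10} estimated $B_0$ when $(1+x^\ve)q\in L^1$. Golinskii and Stepanenko \cite{GS21} proved $B_0<\infty$ when $q,aq\in L^1$ for a regular increasing weight $a$ with $\int_1^\infty\frac{dx}{xa(x)}<\infty$. For $\supp q\subset[0,R]$, $R>1$, they obtained
\begin{equation}\label{GS}
\sum\Im k_j\le7\Big(\frac1R+\|q\|\big(1+\log(1+\|q\|)+\log R\big)\Big).
\end{equation}
They showed that the order $R\log R$ is attained by dissipative barriers (see also \cite{BS21}), and they constructed $q\in L^1$ with $B_0=\infty$.

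$\bullet$ For eigenvalue sums with additional weights, and for eigenvalue counts in half-planes, see \cite{BP25,BP26} and the references there.

The conditions above for complex potentials prescribe a rate of decay for the whole of $q$. Our aim is to find the condition which actually governs the factorization and the size of $B_0$. It involves only $\Im q$ and prescribes no rate of decay.

\subsection{The Jost function and the entropy}
For $k\in\overline\C_+\setminus\{0\}$ let $f(x,k)$ be the solution of $-f''+qf=k^2f$ such that $e^{-ikx}f(x,k)\to1$ as $x\to\infty$. The Jost function is $\psi(k)=\psi_q(k)=f(0,k)$. Its zeros in $\C_+$, counted with multiplicity, are the numbers $k_j$. It may be unbounded near $k=0$.

Set $x_0=0$. As long as $\int_{x_{n-1}}^\infty|v|dx>0$, define $x_n>x_{n-1}$ by
\[
a_n:=\int_{I_n}|v|dx=\frac1{|I_n|},\qquad I_n=[x_{n-1},x_n).
\]
Since $|I_n|\ge1/\|v\|$, we have $\sum a_n=\|v\|$. The \emph{entropy} of $v$ is
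\[
\cE(v)=\sum_n a_n\log\frac{\|v\|}{a_n}\in[0,\infty],\qquad \cE(0)=0.
\]

\begin{proposition}\label{P1}
Let $v\in L^1(\R_+)$ and $b_n=\int_{n-1}^n|v|dx$.

i) $\cE(v)<\infty$ if and only if $\sum b_n|\log b_n|<\infty$.

ii) For every $s>1$, with $\zeta(s)=\sum n^{-s}$,
\[
\cE(v)\le s\int_0^\infty|v(x)|\log\big(1+\sqrt{x\|v\|}\big)dx+\|v\|\log\zeta(s).
\]

iii) If $\supp v\subset[0,R]$, then $\cE(v)\le\|v\|\log\big(1+\sqrt{R\|v\|}\big)$.
\end{proposition}

\noindent{\bf Example.} A weight admitted in \cite{GS21} satisfies $a(x)\ge c\log x$ for $x>1$. Hence all the classes of complex potentials listed above have $\cE(v)<\infty$. The entropy is also finite for $q=u+i\sum_j j^{-2}\chi_{[n_j,n_j+1]}$, with any real $u\in L^1$ and any increasing integers $n_j$, however fast they grow. For $v=\chi_{[e,\infty)}/(x\log^\alpha x)$ it is finite exactly when $\alpha>2$.

\subsection{Trace formulas and estimates}

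\begin{theorem}\label{T1}
Let $q\in L^1(\R_+)$ and $\cE(v)<\infty$. Then $B_0<\infty$, $\log|\psi|\in L^1_{loc}(\R)$, and for $k\in\C_+$
\begin{equation}\label{fac}
\begin{gathered}
\psi(k)=B(k)\exp\Big(\frac i\pi\int_\R\frac{d\mu(t)}{k-t}\Big),\\
B(k)=\prod_j\frac{k-k_j}{k-\overline k_j},\qquad d\mu(t)=\log|\psi(t)|dt-d\nu(t).
\end{gathered}
\end{equation}
Here $\nu\ge0$ is a finite singular measure supported by the compact set $\{0\}\cup\{t\in\R\setminus\{0\}:\psi(t)=0\}$.
\end{theorem}

Put $B_n=2\sum_j\Im k_j^{n+1}$ and $K_n=\frac1\pi\int t^nd\nu(t)$. Consider the expansion
\begin{equation}\label{exp}
\log\psi(k)=i\sum_{j=0}^m\frac{Q_j}{k^{j+1}}+o(|k|^{-m-1}),\qquad |k|\to\infty,\quad k\in\overline\C_+ .
\end{equation}
For $m=0$ it holds for every $q\in L^1$, with $Q_0=\frac12\int_0^\infty q\,dx$. For $m\ge1$ it is the classical high energy expansion for smooth potentials \cite{BF60,K18}.

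\begin{theorem}[Trace formulas]\label{T2}
Let $q\in L^1(\R_+)$ and $\cE(v)<\infty$. Then
\begin{equation}\label{tr0}
B_0+\frac{\nu(\R)}\pi+\frac12\int_0^\infty u\,dx=\lim_{r\to\infty}\frac1\pi\int_0^r\log|\psi(t)\psi(-t)|dt .
\end{equation}
If \eqref{exp} holds, then for $n=0,\dots,m$
\begin{equation}\label{trn}
\frac{B_n}{n+1}+K_n+\Re Q_n=\lim_{r\to\infty}\frac1\pi\int_{-r}^rt^n\Big(\log|\psi(t)|+\sum_{j<n}\frac{\Im Q_j}{t^{j+1}}\Big)dt .
\end{equation}
\end{theorem}

\begin{theorem}[Estimates]\label{T3}
Let $q\in L^1(\R_+)$ and $\cE(v)<\infty$. Then
\begin{equation}\label{est}
B_0+\frac{\nu(\R)}\pi\le\|u_-\|+\frac1\pi\,\cE(v)+8\sqrt{\|q\|\,\|v\|}.
\end{equation}
\end{theorem}

\noindent{\bf Remark.} 1) For $v=0$ the right side is that of \eqref{HLT}, which is an ingredient of the proof.

2) By Proposition \ref{P1} ii) with $s=2$ and the inequality $\log(1+\sqrt x)\le x+\frac14$, the right side of \eqref{est} is at most
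\[
\tfrac2\pi\|xv\|+\tfrac1\pi\|v\|\log^+\|v\|+10\|q\|.
\]
As $\frac2\pi C_0>13$, the bound \eqref{est} is stronger than \eqref{Kor} for every $q\ne0$.

3) If $\supp v\subset[0,R]$, then \eqref{est} gives
\[
\sum\Im k_j\le\frac{\|v\|}{2\pi}\log\big(1+\sqrt{R\|v\|}\big)+\frac92\|q\|.
\]
This improves \eqref{GS} and places no restriction on $\supp u$.

\begin{theorem}[Sharpness]\label{T4}
i) Let $q\in L^1(\R_+)$ and let $v\ge0$ or $v\le0$. The following are equivalent:

(a) $\cE(v)<\infty$;

(b) $\psi$ has the factorization \eqref{fac};

(c) $\psi$ is a quotient of two bounded analytic functions in $\C_+$;

(d) $\log^+|\psi|\in L^1(-1,1)$.

ii) There is an absolute constant $C$ such that for every $0\le w\in L^1(\R_+)$
\[
\frac{\cE(w)}\pi-C\|w\|\le\sup\big\{B_0(q):\ |\Im q|\le w,\ \|\Re q\|\le\|w\|\big\}\le\frac{\cE(w)}\pi+C\|w\|.
\]

iii) Let $0\le w\in L^1(\R_+)$ and $\cE(w)=\infty$. Then $B_0(q)=\infty$ for all $q$ in a dense $G_\delta$ subset of $X_w=\{q\in L^1(\R_+):-w\le\Im q\le0\}$.
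\end{theorem}

\noindent{\bf Remark.} 1) Thus $B_0(q)<\infty$ for all $q\in L^1$ with $|\Im q|\le w$ if and only if $\cE(w)<\infty$.

2) The ratio $\cE(w)/\|w\|$ is unbounded: it equals $\log R$ for $w=\chi_{[0,R]}$, $R\in\mathbb N$. So the constant $1/\pi$ in \eqref{est} cannot be lowered, even if an arbitrary multiple of $\|q\|$ is added to the right side.

3) We do not claim that the constant $8$ is optimal, or that $B_0=\infty$ for each individual potential of infinite entropy.

\medskip
The passage from a canonical factorization to trace formulas follows \cite{K18}. To obtain the factorization we dominate $\psi_q$ by the Jost function of $u-i|v|$. We then express the phase of the latter through the eigenvalue counting functions of the real potentials $u+s|v|$.

Several ideas have earlier sources. Comparing an operator $A+iV$ with $A+i|V|$ is the basis of Naboko's functional model \cite{N81}. The phase formula \eqref{phase} is a variant of Pushnitski's representation of the spectral shift function \cite{P01}; determinants of such sign-definite perturbations are studied in \cite{MSZ14}. Intervals of the type $I_n$ appear in \cite{W96}. The growth bound $o(1/|k|)$ at the origin is used in \cite{HM20}, and eigenvalues are produced by distant bumps in \cite{B17,GS21}.

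Section 2 contains the properties of the Jost function, and Section 3 relates its phase to the entropy. Theorems \ref{T1}--\ref{T3} and \ref{T4} i) are proved in Section 4, with the help of a lemma on analytic functions from Section 5. Section 6 completes the proof of Theorem \ref{T4}. We assume $q\neq0$ throughout, and $C$ denotes absolute constants.

\section{Fundamental solutions}

Iteration of the Volterra equation for $f$ gives the standard series
\begin{equation}\label{ser}
\psi_q(k)=1+\sum_{n\ge1}\ \int\limits_{0=t_0<t_1<\dots<t_n}\prod_{j=1}^nG(t_j-t_{j-1},k)q(t_j)\,dt_1\dots dt_n,
\end{equation}
where $G(t,k)=(e^{2ikt}-1)/(2ik)$ and $|G(t,k)|\le\min\{t,1/|k|\}$ in $\overline\C_+$. The functions $\psi$ and $f'(0,\cdot)$ are analytic in $\C_+$ and continuous in $\overline\C_+\setminus\{0\}$. They depend continuously on $q\in L^1$, locally uniformly in $k\ne0$, and $\psi_{q+zw}(k)$ is entire in $z$ for $w\in L^1$. If $q$ has compact support, then $\psi$ is entire in $k$. Also
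\begin{equation}\label{sym}
\psi_{\overline q}(k)=\overline{\psi_q(-\overline k)}.
\end{equation}

\begin{lemma}\label{L21}
Let $q\in L^1(\R_+)$ and $k\in\overline\C_+\setminus\{0\}$.

i) We have $|\psi(k)-1|\le e^{\|q\|/|k|}-1$, and $\log^+|\psi(k)|=o(1/|k|)$ as $k\to0$. The expansion \eqref{exp} holds with $m=0$.

ii) If $|k|\ge4\|q\|$, then the principal logarithms satisfy
\begin{equation}\label{arc}
|\log\psi_q(k)|\le\tfrac12,\qquad|\log\psi_q(k)-\log\psi_u(k)|\le2\|v\|/|k|.
\end{equation}

iii) If $q,w\in L^1$ have compact support, then the entire function $z\mapsto\psi_{q+zw}(k)$ has order at most $1/2$.
\end{lemma}

\begin{proof}
i) The $n$-th term of \eqref{ser} is at most $\omega^n/n!$, where
\[
\omega=\int_0^\infty\min\{x,1/|k|\}|q(x)|dx\le\|q\|/|k|.
\]
By dominated convergence $|k|\omega\to0$ as $k\to0$. The expansion follows from the Riemann--Lebesgue lemma applied to the term $n=1$.

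ii) Let $q_s=u+isv$, $0\le s\le1$, so that $\|q_s\|\le\|q\|$. Then $|\psi_{q_s}-1|\le e^{1/4}-1<0.3$, which gives the first bound. Termwise differentiation gives $|\partial_s\psi_{q_s}|\le e^{1/4}\|v\|/|k|$. Since $e^{1/4}<2\cdot0.7$, the second bound follows.

iii) If $\supp V\subset[0,R]$, then $\prod(t_j-t_{j-1})\le(R/n)^n$ in \eqref{ser}. Hence $|\psi_V(k)|\le\sum(R\|V\|)^n/(n!)^2\le e^{2\sqrt{R\|V\|}}$.
\end{proof}

Let $\Omega=\{k\ne0:\Re k\ge0,\ \Im k\ge0\}$.

\begin{lemma}\label{L22}
Let $p\in L^1(\R_+)$, $\Im p\le0$ and $k\in\Omega$. Unless $p$ is real and $k\in i\R$, the Jost solution for $p$ satisfies $\Im\big(\overline{\psi_p(k)}f'(0,k)\big)>0$, and so $\psi_p(k)\ne0$. For $k>0$ this imaginary part is at least $k$.
\end{lemma}

\begin{proof}
We have $(\Im\overline ff')'=\Im(p-k^2)|f|^2\le0$. As $x\to\infty$, the function $\Im\overline ff'$ tends to $k$ if $k>0$, and to $0$ if $\Im k>0$. It remains to integrate and to note that the zeros of $f(\cdot,k)$ are isolated.
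\end{proof}

\begin{lemma}\label{L23}
Let $q=u+iv\in L^1(\R_+)$ and $p=u-i|v|$. Then
\[
|\psi_q(\pm t)|\le|\psi_p(t)|,\qquad t>0.
\]
\end{lemma}

\begin{proof}
By continuity we may assume that $q$ has compact support. Let $F(z)$ be the value at $t$ of the Jost function of $u-iv_-+zv_+$. By Lemma \ref{L22}, $F$ has no zeros with $\Im z\le0$. By Lemma \ref{L21} iii) and Hadamard's theorem, $F(z)=F(0)\prod(1-z/z_j)$ with $\Im z_j>0$. Since $|z_j-i|\le|z_j+i|$, we get
\[
|\psi_q(t)|=|F(i)|\le|F(-i)|=|\psi_p(t)|.
\]
For $-t$, apply this to $\overline q$ and use \eqref{sym}.
\end{proof}

\section{Counting functions and the entropy}

\subsection{The phase of the Jost function}
For real $V\in L^1$ and $y>0$ let $N(y,V)$ be the number of eigenvalues of $H_V$ below $-y^2$. It does not increase when $V$ increases. The min-max principle and \eqref{HLT} give, for $0\le\tau\le1$,
\begin{gather}
N\big(y,(1-\tau)V_1+\tau V_2\big)\le N(y,V_1)+N(y,V_2),\label{N1}\\
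\int_0^\infty N(y,V)dy\le\tfrac12\|V_-\|.\label{N2}
\end{gather}

Let $\cH_y$ be the space $H_0^1(\R_+)$ with squared norm $\int(|f'|^2+y^2|f|^2)dx$. Its reproducing kernel is
\[
g_y(x,x')=\frac{e^{-y|x-x'|}-e^{-y(x+x')}}{2y}.
\]
For $0\le w\in L^1$ the form $\int w|f|^2dx$ defines a trace class operator $T_w(y)\ge0$ in $\cH_y$, with
\[
\Tr T_w=\int w(x)g_y(x,x)dx,\qquad\Tr T_w^2=\iint w(x)w(x')g_y(x,x')^2dxdx'.
\]
For $s>0$, the number $N(y,-sw)$ counts the eigenvalues of $T_w(y)$ greater than $1/s$. Therefore
\begin{equation}\label{atan}
\int_0^\infty\frac{N(y,-sw)}{1+s^2}ds=\Tr\arctan T_w(y)<\infty .
\end{equation}
We set
\[
\Phi_r(w)=\int_0^r\Tr\arctan T_w(y)\,dy .
\]
This functional increases with $w$, and $\Phi_r(w\chi_{[0,n]})\uparrow\Phi_r(w)$ as $n\to\infty$.

In the rest of this section $p=u-iw\in L^1$ with $u$ real and $w\ge0$. By Lemma \ref{L22}, the function $\log\psi_p$ has a continuous branch on $\{k\in\Omega:\psi_p(k)\ne0\}$ which vanishes at infinity. Put $\theta_p(y)=-\Im\log\psi_p(iy)$.

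\begin{lemma}\label{L31}
If $y>0$ and $\psi_p(iy)\ne0$, then
\begin{equation}\label{phase}
\theta_p(y)=\int_\R\frac{N(y,u+sw)}{1+s^2}\,ds .
\end{equation}
\end{lemma}

\begin{proof}
Let $w=0$. Then $\psi_u$ is real on $i\R_+$ and its zeros there are simple. When we descend this half-axis and pass a zero on the right, the argument decreases by $\pi$. Hence $\theta_u(y)=\pi N(y,u)$, which is \eqref{phase}.

Let $w\neq0$ and let $p$ have compact support. Consider the pairs $(k,z)$ with $k\in\Omega$, $\Im z\le0$ and $\psi_{u+zw}(k)\ne0$. By Lemma \ref{L22} they form a set lying between an open convex set and its closure. This set is star-shaped, so our branch of $\log\psi_{u+zw}(k)$ is jointly continuous on it.

The function $F(z)=\psi_{u+zw}(iy)$ is real on $\R$ and has no zeros with $\Im z<0$. So its zeros $z_j$ are real. By Lemma \ref{L21} iii), $\sum(1+|z_j|)^{-1}<\infty$, and for a real $z_0$ with $F(z_0)\ne0$
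\[
\arg F(z)=\arg F(z_0)+\sum_j\arg\frac{z_j-z}{z_j-z_0},\qquad\Im z<0 .
\]
Each term is a bounded harmonic function of constant sign, and the series converges absolutely at $z=-i$. Hence $\arg F(-i)$ is the Poisson integral of the boundary values of $\arg F$. By the first step these values are $-\pi N(y,u+sw)$, and \eqref{phase} follows.

In general, apply this to $p_n=u_n-iw_n=p\chi_{[0,n]}$. The left side converges, since $\psi_{p_n}\to\psi_p$ uniformly on $i[y,\infty)$, where $\psi_p$ is bounded away from zero. By Hurwitz's theorem, $N(y,u_n+sw_n)\to N(y,u+sw)$ whenever $\psi_{u+sw}(iy)\ne0$, that is, for all but countably many $s$. By \eqref{N1} these numbers are at most $N(y,-2|u|)+N(y,-2|s|w)$. In view of \eqref{atan}, dominated convergence applies.
\end{proof}

\begin{lemma}\label{L32}
For every $r>0$
\begin{equation}\label{theta}
\Phi_r(w)-4\|p\|\le\int_0^r\theta_p(y)dy\le\Phi_r(w)+\frac\pi2\|u_-\|+\pi\sqrt{\|u_-\|\,\|w\|}.
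\end{equation}
\end{lemma}

\begin{proof}
Put $\Lambda(V)=\int_0^rN(y,V)dy\le\frac12\|V_-\|$. Then
\[
\int_0^r\theta_p\,dy=\int_\R\frac{\Lambda(u+sw)}{1+s^2}ds,\qquad\Phi_r(w)=\int_0^\infty\frac{\Lambda(-sw)}{1+s^2}ds .
\]
For $s,\eta>0$ let $\sigma=\sigma(s)=s+\sqrt s/\eta$ and $\tau=(1+\eta\sqrt s)^{-1}$. We have $\sigma'\ge1$, $(1-\tau)\sigma=s$, and
\begin{equation}\label{ker}
0\le\frac1{1+s^2}-\frac1{1+\sigma^2}\le\frac{2\sqrt s}{\eta\sigma(1+s^2)},\qquad\int_0^\infty\frac{\sqrt s\,ds}{1+s^2}=\frac\pi{\sqrt2}.
\end{equation}

Write $u-sw=(1-\tau)(-\sigma w)+\tau(u/\tau)$. By \eqref{N1} and \eqref{N2},
\[
\Lambda(u-sw)\le\Lambda(-\sigma w)+\tfrac12(1+\eta\sqrt s)\|u_-\|,\qquad\Lambda(u+sw)\le\tfrac12\|u_-\|.
\]
From \eqref{ker} and $\Lambda(-\sigma w)\le\frac\sigma2\|w\|$ we get
\[
\int_0^\infty\frac{\Lambda(-\sigma w)}{1+s^2}ds\le\int_0^\infty\frac{\Lambda(-\sigma w)}{1+\sigma^2}\sigma'ds+\frac{\pi\|w\|}{\sqrt2\,\eta}=\Phi_r(w)+\frac{\pi\|w\|}{\sqrt2\,\eta}.
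\]
Thus
\[
\int_0^r\theta_p\,dy\le\Phi_r(w)+\frac\pi2\|u_-\|+\frac{\pi\eta\|u_-\|}{2\sqrt2}+\frac{\pi\|w\|}{\sqrt2\,\eta}.
\]
The infimum over $\eta$ gives the upper bound.

Now take $\eta=1$ and write $-sw=(1-\tau)(u-\sigma w)+\tau(-\sqrt s\,u)$. Then $\Lambda(-sw)\le\Lambda(u-\sigma w)+\frac12\sqrt s\|u\|$. Using \eqref{ker} and $\Lambda(-sw)\le\frac\sigma2\|w\|$, we obtain
\begin{align*}
\Phi_r(w)&\le\int_0^\infty\frac{\Lambda(-sw)}{1+\sigma^2}ds+\frac{\pi\|w\|}{\sqrt2}\\
&\le\int_0^\infty\frac{\Lambda(u-\sigma w)}{1+\sigma^2}\sigma'ds+\frac\pi{\sqrt2}\Big(\|w\|+\frac{\|u\|}2\Big)\le\int_0^r\theta_p\,dy+4\|p\|.\qedhere
\end{align*}
\end{proof}

\subsection{The entropy}

\begin{lemma}\label{L33}
If $r\ge\|w\|>0$, then
\begin{equation}\label{Phi}
\frac12\cE(w)-\frac32r\le\Phi_r(w)\le\frac12\cE(w)+\frac{\|w\|}2\log\frac{14r}{\|w\|}.
\end{equation}
\end{lemma}

\begin{proof}
Let $I_n$ and $a_n$ be associated with $w$, and put $A=1+\pi/2$. Fix $y>0$. Call $n$ large if $a_n>2Ay$, and let $d$ be the number of large indices. The functions which vanish at $x_{n-1}$ for all large $n$ form a subspace $\cH'\subset\cH_y$ of codimension at most $d$. For $f$ in its unit ball we have $|f(x)|^2\le1/(2y)$ everywhere, and $|f(x)|^2\le|I_n|$ on $I_n$ if $n$ is large. The diagonal of the reproducing kernel of $\cH'$ obeys the same bounds. Since $a_n|I_n|=1$, the compression $T'$ of $T_w(y)$ to $\cH'$ satisfies
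\[
\Tr T'\le d+\sum_{a_n\le2Ay}\frac{a_n}{2y}.
\]
By interlacing of eigenvalues,
\[
\Tr\arctan T_w(y)\le\frac\pi2d+\Tr T'\le\sum_n\min\Big\{A,\frac{a_n}{2y}\Big\}.
\]
The integral of the $n$-th term over $(0,r)$ is $\frac{a_n}2\log\frac{2eAr}{a_n}$. As $2eA<14$, the upper bound follows.

For the lower bound let $J_1,J_2,\dots$ be the intervals $I_n$ with $a_n\le y$, listed from left to right. Let $c_i=\int_{J_i}w\,dx\le y$, and let $\widetilde w$ be the restriction of $w$ to $\bigcup J_i$. Since $|J_i|\ge1/y$, we have $J_i\subset[(i-1)/y,\infty)$ and $\operatorname{dist}(J_i,J_l)\ge(|i-l|-1)/y$. Hence
\begin{gather*}
\Tr T_{\widetilde w}\ge\frac1{2y}\sum_ic_i\big(1-e^{-2(i-1)}\big)\ge\frac1{2y}\sum_ic_i-1,\\
\Tr T_{\widetilde w}^2\le\frac1{4y^2}\sum_{i,l}c_ic_le^{-2(|i-l|-1)_+}\le\frac1{y^2}\sum_ic_i^2 .
\end{gather*}
Since $w\ge\widetilde w$ and $\arctan t\ge t-t^2/2$ for $t\ge0$, we obtain
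\[
\Tr\arctan T_w(y)\ge\sum_{a_n\le y}\Big(\frac{a_n}{2y}-\frac{a_n^2}{2y^2}\Big)-1 .
\]
Integration gives $\Phi_r(w)\ge\frac12\sum a_n\log\frac r{a_n}-\frac12\|w\|-r$, which implies the claim.
\end{proof}

\subsection{The low energy integral}
Let $\Gamma_r$ be the quarter circle from $r$ to $ir$, and let $S_r$ be the upper semicircle from $r$ to $-r$. Both are centered at $0$.

\begin{lemma}\label{L34}
Let $r\ge4\|p\|$, $r>0$, and $\cE(w)<\infty$. Then $\log|\psi_p|\in L^1(0,r)$, and the number
\[
D_r(p)=\int_0^r\log|\psi_p(t)|dt+\Re\int_{\Gamma_r}\log\psi_p(k)dk
\]
does not exceed the right side of \eqref{theta}. If $p$ has compact support, then $D_r(p)=\int_0^r\theta_p(y)dy$.
\end{lemma}

\begin{proof}
If $p$ has compact support, then $\psi_p$ is entire. So $\log\psi_p$ is analytic in the open quarter disc and has only finitely many logarithmic singularities on its boundary. The real part of Cauchy's theorem gives $D_r(p)=\int_0^r\theta_p\,dy$.

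In general, let $p_n=p\chi_{[0,n]}$, with Jost solution $f_n$. By the first step and Lemma \ref{L32}, $D_r(p_n)$ is at most the right side of \eqref{theta} for $p$. This bound is finite by Lemma \ref{L33}. The integrals over $\Gamma_r$ converge as $n\to\infty$, and $\log|\psi_{p_n}(t)|\to\log|\psi_p(t)|$ for every $t>0$.

Put $m_n(k)=f_n'(0,k)/\psi_{p_n}(k)$. By Lemma \ref{L22}, $\Im m_n(\sqrt\lambda)$ is a positive harmonic function of $\lambda\in\C_+$. It is continuous up to $(0,\infty)$, and $\Im m_n(t)\ge t|\psi_{p_n}(t)|^{-2}$ for $t>0$. Its Poisson representation at $\lambda=i$ yields
\[
\frac2\pi\int_0^\infty\frac{t^2dt}{(1+t^4)|\psi_{p_n}(t)|^2}\le\Im m_n(e^{i\pi/4}).
\]
The right side converges as $n\to\infty$, because $\psi_p(e^{i\pi/4})\ne0$. Hence the negative parts of $\log|\psi_{p_n}|$ are bounded in $L^2(0,r)$, and so they converge in $L^1(0,r)$. Fatou's lemma applied to the positive parts completes the proof.
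\end{proof}

\section{Proof of main theorems}

\begin{proof}[Proof of Proposition \ref{P1}]
i) For a partition of the support of $v$ into intervals $I$, consider the sum $\sum_I\beta_I\log(\|v\|/\beta_I)$, where $\beta_I=\int_I|v|dx$. Splitting $I$ into at most $d$ parts increases this sum by an amount between $0$ and $\beta_I\log d$. A unit interval meets at most $2+\|v\|$ of the intervals $I_n$, and $I_n$ meets at most $2+1/a_n$ of the unit intervals. Moreover, $\sum a_n\log(2+1/a_n)<\infty$ if $\cE(v)<\infty$. Passing to the common refinement, we see that the sums for the two partitions are finite simultaneously.

ii), iii) By the Cauchy--Schwarz inequality,
\[
(n-1)^2\le\sum_{j<n}|I_j|\sum_{j<n}a_j\le x_{n-1}\|v\|.
\]
So $n\le1+\sqrt{x\|v\|}$ for $x\in I_n$. Jensen's inequality gives $\cE(v)\le\sum a_n\log(1/\rho_n)$ whenever $\rho_n>0$ and $\sum\rho_n\le1$. For ii) take $\rho_n=n^{-s}/\zeta(s)$. For iii) take $\rho_n=(1+\sqrt{R\|v\|})^{-1}$, noting that $x_{n-1}<R$ for all $n$.
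\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
Lemma \ref{L34} for $p=u-i|v|$ and Lemma \ref{L23} show that $\log^+|\psi_q|$ is integrable near $0$. By Lemma \ref{L21} i), the other assumptions of Lemma \ref{L51} below hold with $r_0=2\|q\|$. Part i) of that lemma is the claim.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
Insert \eqref{exp} into the integral over $S_r$ in \eqref{circ}. The term $j=n$ contributes $-\Re Q_n$. The terms $j>n$ and the remainder contribute $o(1)$ as $r\to\infty$. For $j<n$ we have $\int_{S_r}k^{n-j-1}dk=-\int_{-r}^rt^{n-j-1}dt$, so this term contributes $\frac1\pi\Im Q_j\int_{-r}^rt^{n-j-1}dt$. This proves \eqref{trn}, including the existence of the limit. The case $n=0$ is \eqref{tr0}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}]
Let $p=u-i|v|$ and $r=4\|q\|=4\|p\|$. We apply \eqref{arc} to $q$, then \eqref{sym} to $u$, and then \eqref{arc} to $p$:
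\begin{align*}
\frac1\pi\Re\int_{S_r}\log\psi_q\,dk&\le\frac1\pi\Re\int_{S_r}\log\psi_u\,dk+2\|v\|\\
&=\frac2\pi\Re\int_{\Gamma_r}\log\psi_u\,dk+2\|v\|\le\frac2\pi\Re\int_{\Gamma_r}\log\psi_p\,dk+4\|v\|.
\end{align*}
Now \eqref{circ} with $n=0$ and Lemmas \ref{L23} and \ref{L34} give
\begin{align*}
B_0+\frac{\nu(\R)}\pi&\le\frac2\pi D_r(p)+4\|v\|\\
&\le\frac2\pi\Phi_r(|v|)+\|u_-\|+2\sqrt{\|u_-\|\,\|v\|}+4\|v\|.
\end{align*}
If $v=0$, this is \eqref{est}. Otherwise Lemma \ref{L33} and the inequality $\log(56X)\le2\pi\sqrt X$, $X\ge1$, yield
\[
\frac2\pi\Phi_r(|v|)\le\frac{\cE(v)}\pi+\frac{\|v\|}\pi\log\frac{56\|q\|}{\|v\|}\le\frac{\cE(v)}\pi+2\sqrt{\|q\|\,\|v\|}.
\]
Since $\|u_-\|\le\|q\|$ and $\|v\|\le\|q\|$, we obtain \eqref{est}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T4} i)]
The implication (a)$\Rightarrow$(b) is Theorem \ref{T1}, and (b)$\Rightarrow$(c)$\Rightarrow$(d) are standard \cite[Ch.~II]{G81}. Assume (d). By \eqref{sym} we may take $q=u-iw$ with $w\ge0$, $w\ne0$. By Lemma \ref{L22}, $\psi$ has no zeros on $i\R_+$. Lemma \ref{L51} iii) then gives $\int_0^r|\theta_q|dy<\infty$ for $r=4\|q\|$. The lower bounds in \eqref{theta} and \eqref{Phi} imply $\cE(w)<\infty$.
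\end{proof}

\section{Analytic functions in the upper half-plane}

This section does not depend on the previous ones.

\begin{lemma}\label{L51}
Let $\psi$ be analytic in $\C_+$ and continuous in $\overline\C_+\setminus\{0\}$. Assume that $\psi(k)=1+O(1/k)$ as $|k|\to\infty$, that $|\psi(k)-1|<1$ for $|k|\ge r_0>0$, that $\log^+|\psi(k)|=o(1/|k|)$ as $k\to0$, and that $\log^+|\psi|\in L^1(-1,1)$. Let $k_j$ be the zeros of $\psi$ in $\C_+$.

i) All conclusions of Theorem \ref{T1} hold for $\psi$.

ii) For every $r>r_0$ and $n\ge0$
\begin{equation}\label{circ}
\frac{B_n}{n+1}+K_n=\frac1\pi\int_{-r}^rt^n\log|\psi(t)|dt+\frac1\pi\Re\int_{S_r}k^n\log\psi(k)dk .
\end{equation}

iii) If $\psi$ has no zeros on $i\R_+$, then the continuous branch of $\arg\psi(iy)$ which vanishes at infinity belongs to $L^1(0,r)$ for every $r>0$.
\end{lemma}

\begin{proof}
i) Let $h\ge0$ be the Poisson integral of $\log^+|\psi|$. The function $\log|\psi(-1/z)|-h(-1/z)$ is subharmonic in $\C_+$. Its upper limit at each real point is at most $0$, and it is bounded above by $o(|z|)$ at infinity. By the Phragm\'en--Lindel\"of principle it is nonpositive. So $\psi$ is the product of a bounded analytic function and the outer function with modulus $e^h$.

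By the canonical factorization of bounded functions \cite[Ch.~II]{G81}, $\log|\psi|\in L^1(\frac{dt}{1+t^2})$. Moreover, $\psi$ is the product of $e^{i\alpha+i\gamma k}$ with $\alpha\in\R$ and $\gamma\ge0$, a Blaschke product, a singular inner function with a measure $\nu$, and the outer function with boundary modulus $|\psi|$.

The zeros are bounded, so the Blaschke condition reads $B_0<\infty$. Near a real point $t\ne0$ with $\psi(t)\ne0$ the Poisson integral of $\nu$ is bounded, so the singular measure $\nu$ vanishes there. Thus $\nu$ has the stated support, which lies in $[-r_0,r_0]$, and $\nu$ is finite. Since also $\log|\psi(t)|=O(1/t)$ at infinity, the normalizing terms in all factors can be absorbed in $\alpha$. Hence $\psi$ equals $e^{i\alpha+i\gamma k}$ times the right side of \eqref{fac}. Both $\psi$ and this right side tend to $1$ as $k=iy\to i\infty$, and therefore $e^{i\alpha+i\gamma k}\equiv1$.

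ii) We have $|B_l|\le(l+1)r_0^lB_0$. For $k\in\C_+$ with $|k|>r_0$, formula \eqref{fac} gives
\[
\log\psi(k)=-i\sum_{l\ge0}\frac{B_l}{(l+1)k^{l+1}}+\frac i\pi\int_\R\frac{d\mu(t)}{k-t}.
\]
The integral $\int_{S_r}k^{n-l-1}dk$ is real for $l\ne n$ and equals $i\pi$ for $l=n$. For real $t\neq\pm r$ the polynomial $(k^n-t^n)/(k-t)$ has real coefficients, whence
\[
\Re\Big(\frac i\pi\int_{S_r}\frac{k^ndk}{k-t}\Big)=-t^n\chi_{(-r,r)}(t).
\]
Fubini's theorem applies, because $\mu$ has a bounded density near $\pm r$ and a density $O(1/t)$ at infinity. We obtain
\[
\Re\int_{S_r}k^n\log\psi\,dk=\frac{\pi B_n}{n+1}-\int_{-r}^rt^nd\mu(t),
\]
which is \eqref{circ}.

iii) Write $k_j=\xi_j+i\eta_j$, where $\xi_j\ne0$. By \eqref{fac},
\[
\arg\psi(iy)=\sum_j\int_{-\eta_j}^{\eta_j}\frac{\xi_j\,ds}{\xi_j^2+(y-s)^2}-\frac1\pi\int_\R\frac{t\,d\mu(t)}{t^2+y^2}.
\]
Consequently
\[
\int_0^r|\arg\psi(iy)|dy\le\pi B_0+\frac1\pi\int_\R\arctan\frac r{|t|}\,d|\mu|(t)<\infty.\qedhere
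\]
\end{proof}

\section{Compactly supported potentials and sharpness}

\subsection{A real barrier}
Lemma \ref{L23} bounds both $|\psi(t)|$ and $|\psi(-t)|$ by the same quantity. We show that a real barrier placed behind the support makes both bounds accurate on average.

\begin{lemma}\label{L61}
Let $p=u-iw\in L^1$ be supported in $[0,R]$, with $w\ge0$. Let $c>0$ and $r\ge4(\|p\|+c)$. Then there is $L\in[R,R+1/r]$ such that $q=p+cr\chi_{[L,L+1/r]}$ satisfies
\[
B_0(q)\ge\frac2\pi\Phi_r(w)-Cr\log\frac rc .
\]
\end{lemma}

\begin{proof}
The function $\psi_q$ is entire. So $\supp\nu$ is a finite set, and an atom of $\nu$ would force a zero of infinite order. Thus $\nu=0$. By \eqref{circ} and \eqref{arc},
\begin{equation}\label{low}
\pi B_0(q)\ge\int_{-r}^r\log|\psi_q(t)|dt-Cr .
\end{equation}

Let $0<|t|\le r$. To the left of the barrier $cr\chi_{[0,1/r]}$ on the line, its Jost solution has the form $\alpha(t)e^{itx}+\beta(t)e^{-itx}$. Solving the equation with constant coefficients, we find
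\[
|\alpha|^2=1+|\beta|^2,\qquad|\beta(t)|=\frac c{2|t|}\Big|\frac{\sin\varkappa}\varkappa\Big|,\qquad\varkappa^2=\frac{t^2}{r^2}-\frac cr\le1 .
\]
Hence $|\alpha|\ge|\beta|\ge c/(4r)$. Matching solutions at $x=L$ gives
\[
\psi_q(t)=\alpha(t)\psi_p(t)+e^{2itL}\beta(t)\psi_p(-t).
\]
For any complex $z_1,z_2$ there is a real $\phi$ such that $|z_1+e^{is}z_2|\ge\max\{|z_1|,|z_2|\}\,|\sin(s+\phi)|$ for all real $s$. Therefore
\[
|\psi_q(t)|\ge\frac c{4r}\,\big|\psi_p(|t|)\big|\,\big|\sin(2tL+\phi(t))\big|,
\]
where $\phi(t)$ does not depend on $L$.

The mean of $\log|\sin|$ over any interval of length $l\le2$ is at least $\log l-C$. We average over $L\in[R,R+1/r]$, which corresponds to $l=2|t|/r$, and integrate in $t$. Since $r/c\ge4$, we conclude that for some $L$
\[
\int_{-r}^r\log|\psi_q|dt\ge2\int_0^r\log|\psi_p|dt-Cr\log\frac rc .
\]
Finally, Lemma \ref{L34}, \eqref{arc} and \eqref{theta} give $\int_0^r\log|\psi_p|dt\ge\Phi_r(w)-Cr$. Together with \eqref{low}, this proves the lemma.
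\end{proof}

\subsection{Proof of Theorem \ref{T4} ii) and iii)}
ii) We may assume $w\ne0$. If $|v|\le w$, then $\Phi_r(|v|)\le\Phi_r(w)$. So Lemma \ref{L33} with $r=\|w\|$ gives $\cE(v)\le\cE(w)+6\|w\|$, and the upper bound follows from Theorem \ref{T3}.

For the lower bound apply Lemma \ref{L61} with $p=-iw\chi_{[0,n]}$, $c=\|w\|$ and $r=8\|w\|$. The resulting $q$ satisfies $|\Im q|\le w$, $\|\Re q\|=\|w\|$ and
\[
B_0(q)\ge\frac2\pi\Phi_r(w\chi_{[0,n]})-C\|w\|.
\]
Let $n\to\infty$ and use the lower bound in \eqref{Phi}.

iii) The set $X_w$ is closed in $L^1$. By Hurwitz's theorem $B_0$ is lower semicontinuous on $L^1$, so the sets $U_M=\{q\in X_w:B_0(q)>M\}$, $M\in\mathbb N$, are open in $X_w$. By Baire's theorem it suffices to show that each $U_M$ is dense.

Given $q_0\in X_w$ and $\ve>0$, choose $R_0$ with $\int_{R_0}^\infty(|q_0|+w)dx<\ve$. For $R>R_0$ put
\[
p=q_0\chi_{[0,R_0]}-iw\chi_{(R_0,R]},\qquad c=\ve,\qquad r=4(\|q_0\|+\|w\|+\ve).
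\]
Lemma \ref{L61} provides $q\in X_w$ with $\|q-q_0\|\le2\ve$ and
\[
B_0(q)\ge\frac2\pi\Phi_r(w\chi_{(R_0,R]})-Cr\log\frac r\ve .
\]
By Proposition \ref{P1} i), $\cE(w\chi_{(R_0,\infty)})=\infty$. Hence, by Lemma \ref{L33}, the right side tends to infinity as $R\to\infty$. So $q\in U_M$ for large $R$. \qed

\end{document}
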